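# A complete set of conserved quantities for geodesic distance in planar Eulerian maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recursion relations that govern geodesic distance in planar Eulerian maps, with arbitrary weights for black and white faces and with vertex weights depending periodically on the distance. We give explicit conserved quantities in terms of random walks and identify their values with generating functions for maps with a boundary. For bounded face degrees, we prove that the first $N$ of them make the recursion Liouville integrable on a phase space of dimension $2N$, with $N$ explicit. We then prove that there are no others: every rational conserved quantity is a rational function of these $N$. For graphs with even valences, the quantities of Di Francesco and Guitter thereby generate the whole ring of polynomial conserved quantities.

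## 1. Introduction

Keeping track of distances in planar maps leads to non-linear recursion relations which, against expectation, can often be solved [2]. For graphs with even valences, Di Francesco and Guitter [1] built out of random walks an infinite sequence of conserved quantities $\Gamma_{2i}(n)$, whose values are the $2i$-point functions. They suspected that their construction extends to the graphs of the two-matrix model, whose duals are the Eulerian maps, or hypermaps.

Part of this program has since been carried out. Bouttier and Guitter [4] gave a combinatorial proof of the conservation and allowed odd degrees. Their argument was adapted to constellations by Albenque and Bouttier [5], and to bipartite maps with two vertex weights by Fusy and Guitter [6]. For general Eulerian maps with a single vertex weight, Bergère, Eynard, Guitter and Oukassi [7] obtained a Lax equation, a spectral curve and a determinant formula for the solution that counts maps.

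The equation of Ref. [1] has also been studied as a dynamical system. For valences up to six it is the map (P.iv), shown to be Liouville integrable in Ref. [9]. Hone, Roberts and Vanhaecke [10] placed it in a family of algebraically integrable maps attached to hyperelliptic curves of every genus. Svinin [11] gave explicit invariants for related scalar recursions.

Our purpose is to treat all the above families of maps at once, and to determine *all* their conserved quantities. We take face degrees divisible by an integer $r\ge1$, at most $rm$ for black faces and $r\ell$ for white ones, and $r$ independent vertex weights. We construct conserved quantities $\Gamma_r,\Gamma_{2r},\dots$ and show that the field of rational conserved quantities is exactly
$$\mathbb C(\Gamma_r,\Gamma_{2r},\dots,\Gamma_{Nr}),\qquad N=r\ell m-\ell-m .$$
These generators are independent and in involution. The result holds for every choice of weights with non-zero vertex weights and leading face weights. To our knowledge, completeness is new even for the equation of Ref. [1], while the explicit quantities and the Liouville integrability are new in this generality.

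The paper proceeds as follows. Section 2 presents the master equations, and Section 3 the identities for walks that we need. In Section 4 we define the conserved quantities, state the main result (Sect. 4.1) and prove the conservation. Section 5 describes the solutions by divisors on a family of curves. Section 6 deduces integrability and completeness, and Section 7 concludes. Two technical proofs are deferred to Appendices A and B.

## 2. Generating functions for Eulerian maps: master equations

### 2.1. From Eulerian maps to mobiles

An Eulerian map is a planar map whose faces are properly colored black and white. Its edges are oriented clockwise around black faces, and distances from an origin vertex are measured along oriented paths. We fix $r\ge1$ and allow only face degrees divisible by $r$, which is no restriction if $r=1$.

A black face of degree $rk$ has weight $g_k$ and a white one has weight $h_k$. A vertex at distance $n$ has weight $t_n$, where
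$$t_{n+r}=t_n .$$
For matrices $Q$ and $P$, we write $V'_{i,j}$ and $U'_{i,j}$ for the entries of
$$V'(Q)=\sum_{k\ge1}g_kQ^{rk-1},\qquad U'(P)=\sum_{k\ge1}h_kP^{rk-1}.\tag{2.1}$$

By Ref. [3] (see also Sect. 2 of Ref. [7]), Eulerian maps with an origin are in bijection with labeled trees, the mobiles, of minimal label $0$. Vertices other than the origin become vertices labeled by their distance, and faces become nodes of the same color and degree.

The generating functions for planted mobiles with non-negative labels form two matrices $Q,P$, indexed by $i,j\ge0$, of the shape
$$\begin{aligned}Q_{i,i+1}&=1,& Q_{i,j}&=0\ \text{ unless } j\in\{i+1,\,i+1-r,\,i+1-2r,\dots\},\\ P_{i,i-1}&=R_i,& P_{i,j}&=0\ \text{ unless } j\in\{i-1,\,i-1+r,\,i-1+2r,\dots\}.\end{aligned}\tag{2.2}$$
The environment of a black node is coded by the closed walk of distances around the corresponding face, a step $i\to j$ contributing $Q_{i,j}$. The matrix $P$ plays the same role for white nodes. Decomposing at the root gives
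$$\boxed{\,P_{i,j}=V'_{i,j}\quad(j\ge i),\qquad Q_{i,j}=U'_{i,j}\quad(j\le i)\,}\tag{2.3}$$
and, for $n\ge1$,
$$R_n\,(1-U'_{n-1,n})=t_n .\tag{2.4}$$
These are the equations of Refs. [3,7], with the weight $t_n$ of the root vertex inserted. We call their solution in power series of the face weights the *combinatorial solution*. Each coefficient involves finitely many face weights, so in proving identities we may assume $g_k=0$ for $k>m$ and $h_k=0$ for $k>\ell$. Then $P$ and $Q$ are band matrices.

### 2.2. Master equations

Eq. (2.3) says that $M=P-V'(Q)$ is strictly lower triangular and that $\tilde M=Q-U'(P)$ is strictly upper triangular. Given this, Eq. (2.4) is equivalent to $M_{n,n-1}=t_n$, that is, to
$$\boxed{\,R_n=t_n+V'_{n,n-1}\,}\tag{2.5}$$

To see this, set $\Phi(A,B)=\sum_{i<n\le j}(A_{i,j}B_{j,i}-B_{i,j}A_{j,i})$ for band matrices $A,B$. A closed walk crosses the level $n-\frac12$ as often upwards as downwards. Averaging over cyclic rotations of closed walks of length $k+1$ therefore gives $\Phi(A,A^k)=0$. Hence $\Phi(Q,P)$ equals both $\Phi(Q,M)=M_{n,n-1}$ and $\Phi(\tilde M,P)=R_n\tilde M_{n-1,n}$, as required.

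To regard the master equations as a dynamical system, we drop the boundary condition. We fix complex weights with
$$g_mh_\ell\,t_1\cdots t_r\neq0,\qquad N=r\ell m-\ell-m\ge1,\tag{2.6}$$
and set $p=r\ell-1$ and $q=rm-1$, so that $rN=pq-1$. A *complex solution* is a pair of complex matrices of the shape (2.2), indexed by $\mathbb Z$, that satisfies (2.3) and (2.5) for all indices. By (2.4) no $R_n$ vanishes. The outermost diagonals
$$P_{i,i+q}=g_m,\qquad Q_{i,i-p}=h_\ell R_iR_{i-1}\cdots R_{i-p+1}\tag{2.7}$$
therefore contain no zero.

### 2.3. Particular cases

For $r\ge2$, $\ell=1$ and $h_1=1$, the maps are the $r$-constellations. The only descending step of $Q$ is then $i\to i-r+1$, with weight $R_i\cdots R_{i-r+2}$, and (2.5) is a scalar recursion. The case $r=2$ is that of Ref. [6]. If moreover $t_n=1$, we recover the master equation of Ref. [1], where our $R_n$ is called $R_{n-1}$.

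For illustration of a non-scalar case, take $r=\ell=m=2$, which describes the Ising model on quadrangulations and has $N=4$. With $W_n=Q_{n,n-1}$, $B_n=P_{n-1,n}$ and $A_n=h_2R_nR_{n-1}R_{n-2}$, the equations are
$$\begin{aligned}B_n&=g_1+g_2(W_{n-1}+W_n+W_{n+1}),\\ W_n&=R_n\big(h_1+h_2(R_{n-1}B_{n-1}+R_nB_n+R_{n+1}B_{n+1})\big),\\ R_n&=t_n+W_nB_n+g_2(A_n+A_{n+1}+A_{n+2}).\end{aligned}\tag{2.8}$$

## 3. Random walks and commuting matrices

### 3.1. Positive walks

Let $Z^+_{n,j}(k)$ be the generating function for walks of $k$ steps from $n$ to $j$ that never go below $n$, with weight $Q_{a,b}$ per step $a\to b$. We set
$$\phi_{n,j}=\sum_{k\ge0}Z^+_{n,j}(k)\,x^{-k-1}\quad(j\ge n),\qquad \phi_{n,n-1}=1 .$$
Ascending steps have size one, so $\phi_{n,j}=x^{n-1-j}(1+O(1/x))$. Cutting a walk at its last visit to height $i$, or at its last step, gives respectively
$$\phi_{n,j}=\phi_{n,i}\,\phi_{i+1,j}\qquad(n-1\le i<j),\tag{3.1}$$
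$$x\,\phi_{n,j}=\sum_{i\ge n-1}\phi_{n,i}\,Q_{i,j}\qquad(j\ge n).\tag{3.2}$$

### 3.2. Commutation relation

We use the triangularity argument of Ref. [7]. The commutator $[P,Q]$ equals $[M,Q]$, which is lower triangular, and also $[P,\tilde M]$, which is upper triangular. It is thus diagonal, and (2.5) gives
$$[P,Q]_{i,j}=(MQ-QM)_{i,j}=(t_j-t_{j+1})\,\delta_{i,j}.\tag{3.3}$$
For the combinatorial solution we adjoin the entries $Q_{-1,j}=\delta_{j,0}$ and $M_{j,-1}=t_0\delta_{j,0}$. Then (3.2) holds for all $n\ge0$, and the second equality of (3.3) for all $i,j\ge0$.

Unless $t_n$ is constant, the matrices $P$ and $Q$ of a complex solution do not commute. Let $T=\mathrm{diag}(t_n)$ and $T'=\mathrm{diag}(t_{n+1})$, and define
$$\mathsf X=Q^r,\qquad \mathsf Y=P^r,\qquad \mathsf S=PQ-T=QP-T' .$$
By (2.2) we have $QT=T'Q$ and $PT'=TP$, so $\mathsf S$ commutes with $P$ and $Q$. So do $\mathsf X$ and $\mathsf Y$, because $t_j-t_{j+1}$ sums to zero over a period. Replacing repeatedly the middle factor $PQ$ in $P^rQ^r$ by $\mathsf S+T$ gives
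$$\mathsf X\mathsf Y=\pi(\mathsf S),\qquad \pi(s)=\prod_{a=1}^r(s+t_a).\tag{3.4}$$
This relation is familiar from deformations of Kleinian singularities [17].

## 4. Conserved quantities

### 4.1. Definition and main result

For $k\ge1$ we define
$$\boxed{\ \Gamma_k(n)=t_n\,Z^+_{n,n}(k)-\sum_{j=1}^{k}Z^+_{n,n+j}(k)\,V'_{n+j,n-1}\ }\tag{4.1}$$
with $V'_{j,-1}=0$ in the combinatorial case. This polynomial in the entries of $Q$ vanishes unless $r$ divides $k$. For the equation of Ref. [1], it is the quantity $\Gamma_{2i}(n)$ defined there.

**Theorem.** *We have the following properties, where (2.6) is assumed whenever complex solutions are involved.*

**(T1) Conservation.** *On the combinatorial solution and on every complex solution, $\Gamma_k(n)$ does not depend on $n$. On the combinatorial solution, it is the generating function for Eulerian maps rooted at a corner of an unweighted black face of degree $k$, with the root vertex as origin.*

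**(T2) Independence.** *On complex solutions, $\vec\Gamma=(\Gamma_r,\Gamma_{2r},\dots,\Gamma_{Nr})$ takes every value in $\mathbb C^N$, and every $\Gamma_k$ is a polynomial in $\vec\Gamma$.*

**(T3) Liouville integrability.** *There is a dense Zariski open subset of $\mathbb C^N$ with the following property. Call a complex solution regular if $\vec\Gamma$ lies in this subset. The polynomials in the entries of $P$ and $Q$, viewed as functions on regular solutions, form an integral domain. Its field of fractions $\mathcal K$ is the function field of a symplectic variety of dimension $2N$. The symplectic form is invariant under the shift of indices by any period of $(t_n)$, and the $\Gamma_k$ Poisson commute.*

**(T4) Completeness.** *If $F\in\mathcal K$ is invariant under the shift $n\to n+kr$ for some $k\ge1$, then $F$ is a rational function of $\vec\Gamma$.*

**(T5) Scalar recursions.** *For constellations, and in particular for the equation of Ref. [1], we have $\mathcal K=\mathbb C(R_1,\dots,R_{2N})$. A polynomial in the $R_n$ that is invariant under such a shift coincides, on all complex solutions, with a unique polynomial in $\vec\Gamma$.*

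For illustration, the first conserved quantity of the system (2.8) is
$$\begin{aligned}\Gamma_2(n)=t_nW_{n+1}-g_1A_{n+2}-g_2\big[&W_nW_{n+1}W_{n+2}+A_{n+1}W_{n+2}+A_{n+3}W_n\\&+A_{n+2}(W_{n-1}+W_n+W_{n+2}+W_{n+3})\big].\end{aligned}$$
The phase space has dimension $8$, and $\Gamma_2,\Gamma_4,\Gamma_6,\Gamma_8$ form a complete set.

### 4.2. Proof of the conservation

Let $w_n=\sum_{k\ge1}\Gamma_k(n)x^{-k}$. The definition (4.1) amounts to $w_n+t_n=x\sum_{i\ge n}\phi_{n,i}M_{i,n-1}$. Combined with (3.1), this gives
$$x\sum_{i>j}\phi_{n,i}\,M_{i,j}=\phi_{n,j}\,(w_{j+1}+t_{j+1})\qquad(j\ge n-1).\tag{4.2}$$

We multiply the $(i,n)$ entry of (3.3) by $x\phi_{n,i}$ and sum over $i\ge n$. Since $t_{j+1}=t_n$ whenever $Q_{j,n}\ne0$, Eq. (4.2) yields
$$x\sum_{i\ge n}\phi_{n,i}(MQ)_{i,n}=\sum_{j\ge n-1}\phi_{n,j}Q_{j,n}\,(w_{j+1}+t_n).$$
Using (3.2) and then (4.2), we also have
$$x\sum_{i\ge n}\phi_{n,i}(QM)_{i,n}=x^2\sum_{j>n}\phi_{n,j}M_{j,n}=x\,\phi_{n,n}\,(w_{n+1}+t_{n+1}).$$
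The difference of these two sums is $x\phi_{n,n}(t_n-t_{n+1})$. When $x\phi_{n,n}$ is expanded by (3.2), all the $t$'s cancel and there remains
$$w_n-w_{n+1}=-\sum_{j>n}\phi_{n,j}\,Q_{j,n}\,(w_{j+1}-w_{n+1}).\tag{4.3}$$
Here $\phi_{n,j}=O(x^{-2})$. So if all the differences $w_i-w_j$ are $O(x^{-d})$, they are all $O(x^{-d-2})$. By induction they vanish, which proves the conservation. We denote by $w$ the common value of the $w_n$. It is a series in $1/X$, where $X=x^r$.

### 4.3. Graph interpretation

On the combinatorial solution, evaluating at $n=0$ gives $\Gamma_k=t_0(Q^k)_{0,0}$. By Sect. 2.1, $(Q^k)_{0,0}$ counts mobiles with a marked unweighted black node of degree $k$ and a marked visit of its walk to height $0$. Such mobiles have minimal label $0$. They code the maps with a marked corner at the origin, lying in a black face of degree $k$. The factor $t_0$ is the weight of the origin, and (T1) follows.

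For constant $t_n$, these are the disk generating functions studied in Ref. [8].

## 5. Spectral curves

From now on, all solutions are complex. We follow the classical method for commuting difference operators [12], and give full details because $P$ and $Q$ do not commute here.

### 5.1. A family of curves

Let $\Sigma$ be the surface $XY=\pi(s)$ and $\mathcal R\subset\mathbb C[X^{\pm1},s]$ its coordinate ring. Its singular points are those where $X=Y=0$ and $s$ is a multiple root of $\pi$. Away from them, the form
$$\Omega=\frac{dX}{X}\wedge ds=-\frac{dY}{Y}\wedge ds$$
is regular and nowhere zero.

We use two weighted degrees $d_\pm$ in the variables $X,s$. They take on $(X,s,Y)$ the values
$$d_+:\ (1,m,q),\qquad d_-:\ (p,\ell,1).$$
A basis of $\mathcal R$ is indexed by the pairs $a,b\ge0$ with $a\equiv b \bmod r$. It consists of $X^{(a-b)/r}s^b$ for $a\ge b$ and $Y^{(b-a)/r}s^a$ for $a<b$. The element $(a,b)$ has leading monomial $X^{(a-b)/r}s^b$, so its degrees are $d_+=(a+qb)/r$ and $d_-=(pa+b)/r$.

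For $a<q$ and $b<p$, the degree $d_+$ takes each of the values $0,\dots,N$ once. We call $\mu_i$ the element of this range with $d_+=N-i$, so that $\mu_N=1$. The subspace of $\mathcal R$ on which $d_+<N$ and $d_-<N$ has basis $\mu_1,\dots,\mu_N$.

Put $v(X)=\sum g_kX^k$ and $u(Y)=\sum h_kY^k$. We consider the elements $E\in\mathcal R$ of the form
$$E=\frac{(v-s)(u-s)}{s}+\varrho,\qquad d_+(\varrho)<N,\quad d_-(\varrho)<N.\tag{5.1}$$
This condition is symmetric under $(X,v)\leftrightarrow(Y,u)$. Its solutions are exactly
$$E_c=\frac{uv}{s+t_0}-u-v+s+t_0g_mh_\ell\,\mu_0+\sum_{i=1}^Nc_i\mu_i,\qquad c\in\mathbb C^N.\tag{5.2}$$
Indeed, $uv$ is divisible by $XY=\pi(s)$, and the leading terms of $g_mh_\ell\mu_0$ and $uv/(s(s+t_0))$ agree and have degree $N$. Let $C_c\subset\Sigma$ be the curve $E_c=0$, and $\mathcal O_c=\mathcal R/(E_c)$. We need three properties.

**(C1)** *The equation $E_c=0$ has a unique solution $s=v(X)+\sum_{i\ge1}\gamma_iX^{-i}$. The $\gamma_i$ are polynomials in $c$, and $c\mapsto(\gamma_1,\dots,\gamma_N)$ is a polynomial automorphism of $\mathbb C^N$.*

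By (5.1) the equation reads $s-v=s\varrho/(u-s)$. For $s$ of the stated form, $(u-s)/s\sim h_\ell g_m^pX^N$. The right-hand side is thus $O(1/X)$, and its coefficient of $X^{-i}$ involves only the $\gamma_j$ with $j<i$. This determines the $\gamma_i$ recursively. For $i\le N$, $\gamma_i$ is a non-zero constant times $c_i$, plus a polynomial in $c_1,\dots,c_{i-1}$. This proves (C1).

We call this place of the curve $\infty_+$. By symmetry there is a place $\infty_-$ at which $s=u(Y)+O(1/Y)$. The pole orders of $X,s,Y$ at $\infty_\pm$ are their degrees $d_\pm$.

**(C2)** *For every $c$, $\mathcal O_c$ is an integral domain, free of rank $\ell+m$ over $\mathbb C[s]$, and $\infty_\pm$ are its only places at infinity.*

As a Laurent polynomial in $X$, $E_c$ has extreme terms $-g_mX^m$ and $-h_\ell Y^\ell$. Hence $Y^{\ell-1},\dots,Y,1,X,\dots,X^m$ is a basis of $\mathcal O_c$ over $\mathbb C[s]$. At large $s$, the place $\infty_+$ provides $m$ distinct roots $X$ of order $s^{1/m}$, and $\infty_-$ provides $\ell$ distinct roots of order $s^{r-1/\ell}$. These orders differ since $N>0$, so all roots are accounted for. The curve is therefore reduced and has no other place at infinity.

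If it were reducible, some component would have $\infty_+$ as its only place at infinity. On this component $s-v(X)$ has no pole and vanishes at $\infty_+$, so it is zero. At a zero of $X$ we would get $s=0$ and $\pi(0)=0$, contrary to (2.6).

**(C3)** *For $c$ in a dense Zariski open set $\mathcal U$, the curve $C_c$ is smooth, avoids the singular points of $\Sigma$ and has genus $N$. The forms $\mu_1\omega,\dots,\mu_N\omega$ are holomorphic on its completion, where*
$$\omega=\frac{dX}{X\,\partial_sE_c}=-\frac{ds}{X\,\partial_XE_c}.$$

The first two assertions follow from Sard's theorem, as the constant term $c_N$ is free. The form $\omega$ is, up to sign, the residue of $\Omega/E_c$, so it has no zero or pole on $C_c$. By (5.1), $\partial_sE_c\sim-h_\ell g_m^pX^N$ at $\infty_+$. Thus $\omega$ vanishes to order $N-1$ there, and by symmetry also at $\infty_-$. The canonical degree is $2N-2$, and (C3) follows.

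### 5.2. The curve of a solution

Take a solution. By (3.1), the rows $(\phi_{n,j})_j$ for different $n$ are proportional. They define a row vector $\phi=(\phi_j)_{j\in\mathbb Z}$ with $\phi_j=x^{-j}(1+O(1/x))$. Since $\mathsf S=v(\mathsf X)+QM-T'$, Eqs. (3.2) and (4.2) give
$$\phi\,Q=x\,\phi,\qquad \phi\,\mathsf S=(v(X)+w)\,\phi .$$

By (3.4), each $A\in\mathcal R$ defines a band matrix $\mathsf A=A(\mathsf X,\mathsf Y,\mathsf S)$. Let $A_+$ be the series in $1/X$ obtained from $A$ by setting $s=v(X)+w$. Then $\phi\mathsf A=A_+\phi$, and comparing leading terms in each column shows:

**(D+)** *$\mathsf A=0$ if and only if $A_+=0$. If $A_+\sim\alpha X^d$, the highest non-zero diagonal of $\mathsf A$ is $j-i=rd$, and all its entries equal $\alpha$.*

Let $H$ be a diagonal matrix with $H_i/H_{i-1}=R_i$. By (2.4), the pair $\tilde Q=HP^{\top}H^{-1}$, $\tilde P=HQ^{\top}H^{-1}$ solves the master equations with the two colors exchanged, and its matrix $\mathsf S$ is $H\mathsf S^{\top}H^{-1}$. It provides a series $\tilde w=O(1/Y)$. Let $A_-$ be obtained from $A$ by setting $s=u(Y)+\tilde w$. Then:

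**(D−)** *$\mathsf A=0$ if and only if $A_-=0$. If $A_-$ has degree $d$ in $Y$, the lowest non-zero diagonal of $\mathsf A$ is $j-i=-rd$, and none of its entries vanishes.*

In Appendix A we prove that, for some $c\in\mathbb C^N$,
$$\boxed{\,E_c(\mathsf X,\mathsf Y,\mathsf S)=0\,}\tag{5.3}$$
By (D+) and (C1) it follows that $\Gamma_{ri}=\gamma_i(c)$ for all $i$. So $c$ and $\vec\Gamma$ are related by a polynomial automorphism, and every $\Gamma_k$ is a polynomial in $\vec\Gamma$. The series $A_\pm$ are the expansions of $A$ at $\infty_\pm$.

### 5.3. From divisors to solutions

Fix any $c\in\mathbb C^N$. Let $\bar C$ be the smooth projective model of $C_c$ and $\mathfrak g$ its genus. We write $(f)$ for the divisor of a function and $(f)_0$ for its divisor of zeros. As usual, $L(\Delta)=\{f:(f)+\Delta\ge0\}$.

We first choose effective divisors $\Xi_a$ of degree $\ell$, indexed by $a \bmod r$, such that
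$$\Xi_1+\dots+\Xi_r=(X)_0,\qquad \Xi_a\le(s+t_a)_0.\tag{5.4}$$
To see that they exist, let $-t$ be a root of $\pi$ of multiplicity $k$. The norm of $X$ over $\mathbb C(s)$ is a constant times $\pi(s)^\ell$, so $X$ has $k\ell$ zeros above $s=-t$. List them with equal points consecutive, and deal them in turn to the $k$ indices with $t_a=t$. At each point $\mathrm{ord}\,X\le k\,\mathrm{ord}(s+t)$, which gives the inequality in (5.4).

For $c\in\mathcal U$ the choice is unique. This is clear if $k=1$. If $k\ge2$, then $Y\ne0$ at these points, so $\mathrm{ord}\,X=k\,\mathrm{ord}(s+t)$ and no freedom is left.

Given an effective divisor $D$ of degree $\mathfrak g$, we define for $i\in\mathbb Z$
$$\Delta_0=D,\qquad\Delta_i=\Delta_{i-1}+\Xi_i-\ell\,\infty_- .$$
Since $r\ell=p+1$, we have
$$\Delta_{i+r}=\Delta_i+(X)+\infty_+-\infty_-.\tag{5.5}$$
We call $D$ *admissible* if $L(\Delta_i-\infty_+)=0$ for all $i$. This excludes countably many translates of the theta divisor (and nothing if $\mathfrak g=0$), so admissible divisors exist.

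Let $D$ be admissible. By (5.5) we also have $L(\Delta_i-\infty_-)=0$, and in particular $D$ avoids $\infty_\pm$. By Riemann–Roch, $L(\Delta_i)$ is spanned by a single function $f_i$, with
$$f_i(\infty_+)=1,\qquad \mathrm{ord}_{\infty_-}f_i=i\ell.\tag{5.6}$$
Likewise, for $\alpha+\beta\ge-1$,
$$L(\Delta_i+\alpha\infty_++\beta\infty_-)\ \text{ has the basis }\ X^kf_{i+rk},\quad-\beta\le k\le\alpha.\tag{5.7}$$

By (5.4), $f_i$ lies in $L(\Delta_{i+1}+\ell\infty_-)$ and $(s+t_i)f_i$ lies in $L(\Delta_{i-1}+m\infty_+)$. We may therefore define two band matrices by
$$f_i=\sum_{k=-\ell}^{0}Q_{i,i+1+rk}X^kf_{i+1+rk},\qquad (s+t_i)f_i=\sum_{k=0}^{m}P_{i,i-1+rk}X^kf_{i-1+rk}.\tag{5.8}$$
By (5.6), they have the shape (2.2), with $R_i\neq0$. In terms of $\psi_i=x^if_i$, where $x^r=X$, Eq. (5.8) reads $Q\psi=x\psi$ and $(P\psi)_i=x^{-1}(s+t_i)\psi_i$. Hence $\mathsf X,\mathsf Y,\mathsf S$ act on $\psi$ as $X,Y,s$, and
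$$(M\psi)_i=\frac{s+t_i-v(X)}{x}\,\psi_i,\qquad (P\tilde M\psi)_i=(s+t_i-u(Y))\,\psi_i .$$

At $\infty_+$ we have $\psi_i\sim x^i$ and $s-v(X)\to0$. The first relation then shows that $M$ is strictly lower triangular with $M_{i,i-1}=t_i$. At $\infty_-$, $\psi_i$ has order exactly $i/r$ and $s-u(Y)$ is regular. The second relation then shows that $P\tilde M$ is upper triangular. As no $R_i$ vanishes, $\tilde M$ is strictly upper triangular.

We have thus obtained a solution. It satisfies (5.3) with the given $c$, because the $\psi_i$ are linearly independent. Since $c$ was arbitrary, (T2) is proved.

### 5.4. From solutions to divisors

For $c\in\mathcal U$, this construction is a bijection between admissible divisors and solutions with curve $C_c$.

To prove it, start from any solution. Let $e_i$ be the unit row vectors, and $\mathcal M_a$ the span of those with $i\equiv a\bmod r$. Matrices act on the right, which makes $\mathcal M_a$ an $\mathcal R$-module. Two facts hold whatever the curve.

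**(M1)** *$\mathcal M_a$ is free of rank $\ell+m$ over $\mathbb C[s]$.* Indeed, the outermost diagonals $j-i=rm$ and $j-i=-r\ell$ of $\mathsf S$ contain no zero. The images of $\ell+m$ consecutive basis vectors under $1,\mathsf S,\dots,\mathsf S^d$ therefore span exactly $(d+1)(\ell+m)$ consecutive basis vectors.

**(M2)** *The map $Q:\mathcal M_{a-1}\to\mathcal M_a$ is injective, and its cokernel has dimension $\ell$ and is killed by $s+t_a$.* This follows from (2.7) and from $e_i(\mathsf S+t_i)=e_iPQ$.

Now let $c\in\mathcal U$. By (M1), (C2) and (5.3), $\mathcal M_a$ is a torsion-free module of rank one over the Dedekind ring $\mathcal O_c$. Over the function field, $Q$ becomes invertible. We define functions $f_i$ and fractional ideals $I_i$ by
$$e_i=f_i\cdot e_0Q^i,\qquad \mathcal M_i=I_i\cdot e_0Q^i .$$
Then $I_i$ has the basis $X^kf_{i+rk}$, $k\in\mathbb Z$, and (5.8) holds.

Since $1\in I_0$, this ideal consists of the functions whose poles on $C_c$ are bounded by some effective divisor $D$. By (M2) and $I_{i+r}=X^{-1}I_i$, the inclusions $I_{i-1}\subset I_i$ define divisors of degree $\ell$ satisfying (5.4). By uniqueness these are the $\Xi_i$. So $I_i$ consists of the functions whose poles on $C_c$ are bounded by $\Delta_i$.

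Write $f_i=A/B$ with $A,B\in\mathcal O_c$. Then $e_i\mathsf BQ^n=e_0\mathsf AQ^{i+n}$ for large $n$. Comparing the highest components by (D+) gives $f_i(\infty_+)=1$. Comparing the lowest ones by (D−) and (2.7) gives $\mathrm{ord}_{\infty_-}f_i=i(p+1)/r=i\ell$.

Thus $X^kf_{i+rk}$ has order $-k$ at $\infty_+$ and $i\ell+k$ at $\infty_-$, which implies (5.7). For large $\alpha,\beta$, Riemann–Roch gives $\deg D=N$. For $\alpha=-1$ and $\beta=0$, we find that $D$ is admissible. By (5.8), the solution is the one built from $D$.

Conversely, for the solution built from a divisor $D$, the map $e_i\mapsto\psi_i$ is an injective module map. The present construction therefore returns the same $f_i$ and the same $D$. This establishes the bijection.

Moving the origin of heights to $n$ amounts to replacing $e_0$ by $e_n$. The curve is unchanged, and $D$ becomes
$$D_n=\Delta_n+(f_n),\qquad\text{with}\qquad D_r\sim D+\infty_+-\infty_-\tag{5.9}$$
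by (5.5), where $\sim$ denotes linear equivalence.

## 6. Integrability and completeness

### 6.1. Phase space and symplectic form

We shrink $\mathcal U$ so that the curves $\bar C$, with their points $\infty_\pm$ and divisors $\Xi_a$, form a smooth projective family. We call a solution regular if $c\in\mathcal U$. Let $\mathcal X$ be the variety of pairs $(c,D)$, with $c\in\mathcal U$ and $D$ effective of degree $N$. It is irreducible of dimension $2N$. Regular solutions correspond to admissible pairs, which form a countable intersection of dense Zariski open sets.

Near an admissible pair, the divisors in (5.7) are non-special, so their spaces of sections form algebraic vector bundles. By (5.8), each entry of $P$ and $Q$ is thus a rational function on $\mathcal X$, regular at all admissible pairs. These pairs are dense, so the ring of (T3) embeds in $\mathbb C(\mathcal X)$. The entries separate admissible pairs, so they generate this field. Hence $\mathcal K=\mathbb C(\mathcal X)$.

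The $\mu_i$ are linearly independent on each curve. For general $D=\xi_1+\dots+\xi_N$, the linear equations $E_c(\xi_j)=0$ therefore determine $c$. So $\mathcal X$ is birational to the symmetric power $\mathrm{Sym}^N\Sigma$, and a dense open subset carries the symplectic form
$$\Omega_D=\sum_{j=1}^N\frac{dX(\xi_j)}{X(\xi_j)}\wedge ds(\xi_j).$$
At fixed $c$, each $\xi_j$ moves along a curve, so $\Omega_D$ vanishes on the level sets of $c$. These are Lagrangian, and the $c_i$ Poisson commute, as is usual for separated variables [14].

It remains to show that $\Omega_{D_n}=\Omega_D$. We use a residue computation in the manner of Ref. [13]. Let $\partial_1,\partial_2$ be two coordinate derivatives near a general point of $\mathcal X$, acting on functions on the curve at fixed $s$. Consider the meromorphic form
$$\eta=(\partial_1\log f_n\ \partial_2\log X-\partial_2\log f_n\ \partial_1\log X)\,ds .$$
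Differentiating $E_c=0$ gives $\partial_a\log X\,ds=\sum_i(\partial_ac_i)\,\mu_i\omega$, which is holomorphic by (C3).

A pole of $\eta$ can only occur at $\infty_\pm$, at a zero or pole of $f_n$, or at a ramification point of $s$. Near a general point of $\mathcal X$, these points move holomorphically with constant multiplicities. At such a point $\xi$, choose a local coordinate $\zeta$ with $s=s(\xi)+\zeta^e$, or $s=\zeta^{-e}$ at infinity. Then $f_n$ is $\zeta^k$ times a unit, and the derivatives of $\log f_n$ at fixed $\zeta$ are regular.

If $s(\xi)$ is constant, as for $\infty_\pm$ and the points of the $\Xi_a$, the derivatives at fixed $s$ and at fixed $\zeta$ agree, and $\eta$ is regular. Otherwise $X(\xi)\neq0$ and $\partial_a=\partial_a|_\zeta-(\partial_as(\xi))\,d/ds$. The polar part of $\eta$ is then that of
$$\big(\partial_2s(\xi)\,\partial_1\log X-\partial_1s(\xi)\,\partial_2\log X\big)\,d\log f_n .$$
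The terms in $d/ds$ cancel inside the bracket, so the residue is $k\,\Omega(\partial_1\xi,\partial_2\xi)$.

A point with constant $s(\xi)$ contributes nothing to $\Omega_D$ or $\Omega_{D_n}$. Since $(f_n)=D_n-\Delta_n$, the vanishing of the sum of residues reads $\Omega_{D_n}=\Omega_D$. This proves (T3).

### 6.2. Proof of the completeness

Let $K=\mathbb C(c_1,\dots,c_N)=\mathbb C(\vec\Gamma)$. Let $J$ be the Jacobian of the generic curve of the family, an abelian variety over $K$. The Abel map $D\mapsto D-N\infty_+$ identifies $\mathcal K$ with $K(J)$. By (5.9), the shift by $r$ becomes the translation by
$$\delta=\infty_+-\infty_-\in J(K).$$

Integrability alone does not exclude further conserved quantities, since the orbits of a translation may lie in smaller tori. This is ruled out by two properties, proved in Appendix B:

**(J1)** *The point $\delta$ has infinite order.*

**(J2)** *The only abelian subvarieties of $J$ defined over $K$ are $0$ and $J$.*

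The Zariski closure of the group generated by $k\delta$ is an algebraic subgroup defined over $K$. Its identity component is non-zero by (J1), hence equal to $J$ by (J2). A function $F\in K(J)$ invariant under translation by $k\delta$ is thus constant on a Zariski dense orbit. It therefore belongs to $K$, which proves (T4).

### 6.3. Application to constellations and even graphs

For constellations, $N=(r-1)m-1$. The longest walks in $V'_{n,n-1}$ have $N$ ascending and $m$ descending steps, so (2.5) involves $R_{n-N},\dots,R_{n+N}$. The two extreme variables occur only in the terms
$$g_mR_nR_{n+1}\cdots R_{n+N}\qquad\text{and}\qquad g_mR_nR_{n-1}\cdots R_{n-N},$$
which come from the walks with all their ascents first or last.

Each step of the recursion is therefore a birational map of $\mathbb C^{2N}$. It is defined along every solution, since no $R_n$ vanishes. Conversely, initial values $R_1,\dots,R_{2N}$ outside countably many hypersurfaces give a solution. The polynomial functions on the set of *all* solutions thus form a domain, with field of fractions $\mathbb C(R_1,\dots,R_{2N})$.

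Let $b\neq0$ be a polynomial in $c$ that vanishes outside $\mathcal U$. A polynomial function that vanishes on regular solutions is annihilated by $b$, hence vanishes on all solutions. So $\mathcal K=\mathbb C(R_1,\dots,R_{2N})$.

Now let $F$ be an invariant polynomial. By (T4), $B(\vec\Gamma)F=A(\vec\Gamma)$ for some coprime polynomials $A,B$, and this holds on all solutions. By (T2), every zero of $B$ is then a zero of $A$, so $B$ is constant. Uniqueness also follows from (T2), and (T5) is proved.

For the graphs of Ref. [1] with valences up to $2m$, the ring of polynomial conserved quantities is thus the polynomial ring
$$\boxed{\ \mathbb C[\Gamma_2,\Gamma_4,\dots,\Gamma_{2m-2}]\ }$$

For a second illustration, take $r=3$ and $\ell=m=1$. These are Eulerian triangulations with three vertex weights, also considered in Ref. [6]. Here
$$R_n=t_n+g_1R_n(R_{n-1}+R_{n+1}),\qquad \Gamma_3(n)=R_{n+1}R_{n+2}\,(t_n-g_1R_nR_{n+3}),$$
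and every polynomial conserved quantity is a polynomial in $\Gamma_3$.

## 7. Conclusion

The single formula (4.1) gives conserved quantities for all Eulerian maps with periodic vertex weights, confirming the expectation of Ref. [1]. For bounded degrees the list cannot be enlarged, even if we admit rational expressions or ask only for periodicity in $n$.

Two questions remain. For $\ell,m\ge2$, we have not shown that solutions with a singular curve are limits of regular ones. This would extend the polynomial statement of (T5) to all cases. It would also be interesting to express the Poisson bracket of Sect. 6.1 directly in terms of walks.

## Appendix A. Equation of the spectral curve

We prove (5.3), using only (D±), (M1) and (M2).

By (M1) and (M2), the map $Q:\mathcal M_{a-1}\to\mathcal M_a$ is a square matrix of size $\ell+m$ over $\mathbb C[s]$. Its invariant factors are $1$, repeated $m$ times, and $s+t_a$, repeated $\ell$ times. Its minors of size $k\ge m$ are thus divisible by $(s+t_a)^{k-m}$. By the Cauchy–Binet formula, those of $\mathsf X=Q^r$ acting on $\mathcal M_0$ are divisible by $\pi(s)^{k-m}$. It follows that
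$$E=-g_m\,X^{-\ell}\det\big(X-\mathsf X|_{\mathcal M_0}\big)$$
belongs to $\mathcal R$.

By the Cayley–Hamilton theorem, the matrix of $X^\ell E$ kills $\mathcal M_0$, so it has a vanishing row. Then (D±) give $E_+=E_-=0$ and $E(\mathsf X,\mathsf Y,\mathsf S)=0$. We must check that $E$ satisfies (5.1).

Let $X_1,\dots,X_m$ be the Puiseux series at $s=\infty$ that solve $s=v(X)+w(X)$. Let $Y_1,\dots,Y_\ell$ be those that solve $s=u(Y)+\tilde w(Y)$. As in (C2), the $X_i$ and the $\pi(s)/Y_j$ are $\ell+m$ distinct roots of $E$. Hence
$$E=-g_m\prod_{i=1}^m(X-X_i)\prod_{j=1}^\ell\Big(1-\frac{Y}{Y_j}\Big).$$

Write $g_m\prod_i(X-X_i)=v(X)-s+\rho(X)$. The polynomial $\rho$ has degree less than $m$, and its coefficients are Laurent series in $1/s$. Its values $\rho(X_i)=w(X_i)$ are $O(s^{-1/m})$, while the $X_i$ and their differences have order exactly $s^{1/m}$. By Lagrange interpolation, the coefficients of $\rho$ have negative degree in $s$, hence are $O(1/s)$.

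In the same way, $h_\ell\prod_j(Y-Y_j)=u(Y)-s+\tilde\rho(Y)$, where $\tilde\rho$ has degree less than $\ell$ and coefficients $O(1/s)$. Thus
$$E=\frac{(v-s+\rho)(u-s+\tilde\rho)}{s-\tilde\rho(0)} .$$
The main term $(v-s)(u-s)/s$ has $d_+=N+m$. The three relative corrections satisfy
$$d_+\Big(\frac{\rho}{v-s}\Big)\le-m-1,\qquad d_+\Big(\frac{\tilde\rho}{u-s}\Big)\le-m-q,\qquad d_+\Big(\frac{\tilde\rho(0)}{s}\Big)\le-2m .$$
So $d_+(\varrho)<N$. The same estimates, with $\ell,p$ in place of $m,q$, give $d_-(\varrho)<N$. Therefore $E=E_c$ for some $c$.

## Appendix B. The generic Jacobian

Here $C$ is the generic affine curve over $K$ and $\bar C$ its smooth completion. Let $\mathcal O=\mathcal R[c_1,\dots,c_N]/(E_c)$. Solving for $c_N$ gives $\mathcal O\simeq\mathcal R[c_1,\dots,c_{N-1}]$. The coordinate ring $K[C]$ is obtained from $\mathcal O$ by inverting the non-zero polynomials in $c$.

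**Proof of (J1).** Non-constant elements of $\mathcal R$ have $d_+>0$, so the units of $\mathcal O$ are constants.

The basis used in (C2) shows that $\mathcal O$ is free over $\mathbb C[c]$, and all its fibers $\mathcal O_c$ are domains. Every irreducible $b\in\mathbb C[c]$ therefore stays prime in $\mathcal O$. Indeed, if $b$ divides neither $f$ nor $f'$, then both are non-zero in $\mathcal O_c$ at a general point of $b=0$, and so is $ff'$.

Suppose that $k\delta$ is the divisor of a function, which we may take to be defined over $K$. This function is a unit of $K[C]$. After multiplying it by an element of $K$, we get $f\in\mathcal O$ with $ff'\in\mathbb C[c]\setminus\{0\}$ for some $f'\in\mathcal O$. Cancelling the prime factors of $ff'$ one at a time shows that $f$ is a polynomial in $c$ times a unit of $\mathcal O$. So $f\in K$ and $k=0$.

**Proof of (J2).** Results of this type for generic curves in linear systems go back to Ref. [15]. We give a direct proof for our family, using two standard facts [16]:

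- For a curve with a $K$-rational point, $\mathrm{End}_K(J)$ is the divisor class group of $\bar C\times\bar C$ modulo the fibers of the two projections.
- By Poincaré reducibility, a proper non-zero abelian subvariety defined over $K$ yields a non-trivial idempotent in $\mathrm{End}_K(J)\otimes\mathbb Q$.

It thus suffices to show that $\mathrm{End}_K(J)$ has rank one. Property (J2) is trivial for $N=1$, so let $N\ge2$. By the symmetry of (5.1), we may assume $m\ge\ell$. A prime will denote a function on the second factor of $\bar C\times\bar C$.

We claim that, for some $\mu\in\{\mu_1,\dots,\mu_{N-1}\}$, the curve $\mu=\mu'$ has at most two irreducible components over $K$. Recall that a non-constant basis element of $\mathcal R$ belongs to this list exactly when both its degrees are less than $N$.

If $p=1$, we take $\mu=X$. If $m=\ell=1$, we take $\mu=s$. In both cases $d_\pm(\mu)=1$, so $\mu$ has degree two on $\bar C$. The components are the diagonal and the graph of an involution.

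In the remaining cases $p\ge2$ and $m\ge2$. We take $\mu=X$, together with a second element $\nu$:

- If $r\ge2$, then $p>\ell$, so $N=pm-\ell$ exceeds both $p$ and $m$. We take $\nu=s$.
- If $r=1$, then $N=pq-1>q\ge p$. We take $\nu=Y$.

Both $X$ and $\nu$ belong to the list, and together they separate the points of $\Sigma$ with $X\ne0$. Any component of $X=X'$ other than the diagonal therefore meets the locus $X=X'\neq0$, $\nu\ne\nu'$. On this locus, the equations $E_c=E'_c=0$ can be solved for $c_N$ and for the coefficient of $\nu$. Its coordinate ring is thus a localization of a polynomial ring in $X,s,s'$ and the other $c_i$. The locus is irreducible, and the claim follows.

Consider finally the open subset of $C\times C$ on which $XX'(\mu-\mu')\ne0$. There we can solve for $c_N$ and for the coefficient of $\mu$. Its coordinate ring is a localization of a polynomial ring in $X,s,X',s'$ and the other $c_i$, so its class group is trivial.

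The complement of this subset in $\bar C\times\bar C$ consists of fibers and of the components of $\mu=\mu'$. These components, at most two in number, therefore generate $\mathrm{End}_K(J)$. The divisor of $\mu-\mu'$, whose poles are fibers, gives a non-trivial relation among them. The rank is one, and (J2) is proved.
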